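# BMW, tangle and Brauer diagram algebras of affine type D

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen, Gijsbers and Wales proved that the BMW algebra of type $D_n$ is free and is an algebra of tangles with one pole of order two. We extend this to the affine diagram $\tilde D_n$ and two poles. The BMW algebra is again free, with an explicit basis, and it is the algebra of two-pole tangles of width at most $n$. It maps onto the tangle algebra with unrestricted width, which is a flat deformation of a Brauer diagram algebra. We determine the kernel and show that it is not finitely generated. We also prove freeness in affine type $A$.

## 1. Introduction

Let $R=\mathbb Z[\delta^{\pm1},l^{\pm1},m]/((1-\delta)m-l+l^{-1})$. The BMW algebra $B(M)$ of a simply laced Coxeter diagram $M$ has generators $g_i^{\pm1},e_i$ for each node $i$, with
$$g_i-g_i^{-1}=m(e_i-1),\qquad g_ie_i=e_ig_i=l^{-1}e_i,\qquad e_i^2=\delta e_i .$$
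Generators at distinct non-adjacent nodes commute. At adjacent nodes,
$$g_ig_jg_i=g_jg_ig_j,\qquad e_ig_je_i=le_i,\qquad g_jg_ie_j=e_ie_j=e_ig_jg_i .$$
The *classical limit* $l=1$, $m=0$ is the Brauer algebra $\mathrm{Br}(M)$.

### Previous results

Morton and Wassermann [MW] showed that $B(A_{n-1})$ is free and is the Kauffman tangle algebra. Cohen, Gijsbers and Wales [CGW1, CGW2] showed that $B(D_n)$ is free, is a tangle algebra with one pole of order two, and has a decorated Brauer diagram algebra as its classical limit. Cohen and Wales [CW] proved freeness for $E_6,E_7,E_8$, completing the spherical types.

In type $\tilde D_n$, diagram models are known for the Artin group [Al] and for the Temperley–Lieb algebra [BFS]. Basis theorems are also known for the "affine BMW algebra" and the affine Kauffman category [GHM, GRS]. These have one pole of infinite order and central closed loops, and they are not the algebras $B(M)$ of affine diagrams. To my knowledge, no basis of $B(M)$ was known for any non-spherical $M$.

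### New results

The tangle algebra $\mathrm{KT}(\tilde D_n)$ is defined in §2, and the diagram algebra $\mathrm{BrD}(\tilde D_n)$ in §5.

**Theorem A.** *Let $n\ge4$.*

1. *$B(\tilde D_n)$ is isomorphic to the algebra of even $(n,n)$-tangles with two poles of order two and of width at most $n$.*
2. *$B(\tilde D_n)$ is free over $R$. The even elements listed in §4.2 form a basis, which specializes to a basis of $\mathrm{Br}(\tilde D_n)$.*
3. *The tangle algebra $\mathrm{KT}(\tilde D_n)$, with no bound on width, is free over $R$. Its classical limit is $\mathrm{BrD}(\tilde D_n)$.*
4. *The natural map $\varphi:B(\tilde D_n)\to\mathrm{KT}(\tilde D_n)$ is surjective. Its kernel is the even part of the ideal generated by the elements $\cup_1(\lambda\nu-\nu\lambda)\cap_1$, where $\lambda,\nu$ are closed tangles of width two.*
5. *This kernel is not finitely generated as an ideal. Hence $\mathrm{KT}(\tilde D_n)$ is not finitely presented.*

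Part 5 shows that the width bound in part 1 is necessary. The literal affine analogue of the isomorphism in [CGW2] is false, and no finite set of extra relations repairs it.

**Theorem B.** *$B(\tilde A_{n-1})$ is free over $R$ for $n\ge3$.*

So freeness holds for every affine simply laced diagram except possibly $\tilde E_6,\tilde E_7,\tilde E_8$, which are not treated here.

### Results and ideas used

Put $\Bbbk=\mathbb Q(\delta)$ and $O=\Bbbk[[h]]$. Then $R$ embeds in $O$ by $l=1+h$. Elements of a torsion-free $O$-module that are independent modulo $h$ are independent over $O$, hence over $R$.

Besides the standard bases of Hecke algebras, we use three results.

* **(F1)** Morphism spaces of the Kauffman category have bases of descending tangles indexed by Brauer diagrams, and $\mathrm{End}(a)=B(A_{a-1})$ [MW].
* **(F2)** If all components of $M$ have type $A$ or $D$, then $B(M)$ is free of finite rank and $\mathrm{Br}(M)\otimes\Bbbk$ is semisimple [MW, CGW1, CFW]. Hence $B(M)\otimes O$ is a separable $O$-algebra.
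* **(F3)** The basis theorem for the affine Kauffman category [GHM, GRS], as stated in §7.

Several ideas come from elsewhere. The two-pole picture is Allcock's [Al]. Lemma 2.3 adapts a decomposition of Lambropoulou [La], and Lemma 4.2 follows the basic-construction induction of [GG]. Section 5 uses the idea of excision for skein categories [Co]. Section 6 is in the spirit of the deformation arguments of [ER, TL]. That vertical order matters when there is exactly one cup was seen for Temperley–Lieb algebras by Ernst [Er]. Infinitely many free parameters also occur in Castella's affine Lawrence–Krammer representations [Ca].

## 2. Tangles with two poles

Let $\mathcal K$ be the Kauffman category over $R$, and put $K_a=\mathrm{End}_{\mathcal K}(a)$. Products are compositions, and a product of sets means its $R$-span. Write $\cup_i,\cap_i$ for the cup and cap at positions $i,i+1$. Then $e_i=\cup_i\cap_i$ and $\cap_i\cup_i=\delta$. For $|i-j|=1$,
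$$\cap_i\cup_j=1,\qquad g_jg_i\cup_j=\cup_i,\qquad \cap_jg_ig_j=\cap_i .$$
We abbreviate $g_1,e_1,\cup_1,\cap_1$ to $g,e,\cup,\cap$.

**Definition 2.1.** The $R$-linear category $\mathcal T$ is generated by $\mathcal K$ and endomorphisms $X,Y$ of each object $a\ge1$, subject to:

* **(P1)** $X^2=Y^2=1$, and $XY=YX$ if $a\ge2$.
* **(P2)** $X(1\otimes F)=(1\otimes F)X$ and $Y(F\otimes1)=(F\otimes1)Y$ for $F$ in $\mathcal K$.
* **(P3)** $XgX$ and $XeX$ commute with $g$ and $e$. Likewise $Yg_{a-1}Y$ and $Ye_{a-1}Y$ commute with $g_{a-1}$ and $e_{a-1}$.

Here $X$ twists the first strand around a pole on the left, and $Y$ twists the last strand around a pole on the right. At each pole, (P3) is the algebraic form of the commuting, pole-related self-intersection and closed pole loop relations of [CGW2].

The parities of the numbers of $X$'s and $Y$'s give a $(\mathbb Z/2)^2$-grading. *Even* means of degree $(0,0)$. Let $\mathrm{KT}(\tilde D_n)\subset\mathrm{End}_{\mathcal T}(n)$ be the span of the even braids and the even tangles that factor through $n-2$ strands.

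The category $\mathcal T_n$ of tangles of *width at most $n$* is defined in the same way, starting from the full subcategory of $\mathcal K$ on the objects $n,n-2,\dots$. Thus pole twists occur only at heights with at most $n$ strands, both in tangles and in moves between them. The category $\mathcal T$ is the direct limit of the $\mathcal T_n$. Put $A_n=\mathrm{End}_{\mathcal T_n}(n)$.

Number the nodes of $\tilde D_n$ by $0,\dots,n$, with forks $\{0,1\}$ and $\{n-1,n\}$.

**Lemma 2.2.** *$A_n$ is presented by $K_n,X,Y$ and the relations (P1)–(P3) on the single object $n$. For $n\ge4$ we have $A_n=B(\tilde D_n)\rtimes(\mathbb Z/2)^2$, with even part $B(\tilde D_n)$.*

*Proof.* Let $A$ be the algebra so presented. Since $\delta$ is invertible, every object is a retract of $n$. So the modules $\mathcal K(n,b)\otimes_{K_n}A\otimes_{K_n}\mathcal K(a,n)$ form a category with $\mathrm{End}(n)=A$.

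Define $X$ on $a$ as $(1\otimes\pi)X(1\otimes\iota)$, for any retraction $(\pi,\iota)$ of $n-1$ onto $a-1$. Since $X$ commutes with $1\otimes K_{n-1}$, this is independent of the choice and satisfies (P2). Define $Y$ symmetrically. Relations (P1) and (P3) follow by choosing retractions that avoid the strands involved. This gives an inverse to the obvious functor to $\mathcal T_n$.

Now let $X$ and $Y$ act on $B(\tilde D_n)$ by the two fork symmetries. They carry every pair of nodes, other than the two forks, into $\{1,\dots,n-1\}$. The fork relations are (P3). So the two presentations agree. ∎

This proves Theorem A(1). With $Y$ omitted, the same proof gives $B(D_n)\rtimes\mathbb Z/2$.

### Both poles on the left

On $a$ strands put $\beta=g_1\cdots g_{a-1}$ and $X'=\beta Y\beta^{-1}$. We have $\beta(F\otimes1)=(1\otimes F)\beta$. Conjugation by $\beta g_1\cdots g_{a-2}$ takes $Y,g_{a-1},e_{a-1}$ to $X',g,e$. Hence the defining relations say exactly that $X'$ satisfies the same one-pole relations as $X$, and that $X$ commutes with $g^{-1}X'g$.

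This presentation gives two operations.

* There is a functor $-\otimes1:\mathcal T_n\to\mathcal T_{n+1}$ fixing $X$ and $X'$. We use it to map $A_a$ to $A_n$ for $a\le n$.
* There is an anti-involution $*$ that fixes each $g_i$, exchanges $\cup_i$ with $\cap_i$, and exchanges $X$ with $X'$.

Let $\Gamma=\langle X,X'\rangle$ be the infinite dihedral group. Put
$$b=XgX,\quad f=XeX,\quad b'=X'gX',\quad f'=X'eX',$$
$$T=T_1=XX',\qquad T_{i+1}=g_iT_ig_i .$$
The element $T_2=(gXg)(g^{-1}X'g)$ commutes with $X$, and by $*$ also with $X'$. So $C:=T_1T_2=bb'$ commutes with $T$, $g$ and $e$. Induction on $k\ge0$, using $T_2g^{-1}=gT_1$, gives
$$T_2^kg-gT_1^k=m\sum_{j=1}^{k}T_2^j(e-1)T_1^{k-j},\tag{1}$$
$$T_2^kg^{-1}-g^{-1}T_1^k=m\sum_{j=0}^{k-1}T_2^j(e-1)T_1^{k-j}.\tag{2}$$
Let $P=R[T_1^{\pm1},T_2^{\pm1}]$. By (1) and its image under $*$, we have $gP\equiv Pg$ modulo $P+PeP$.

**Lemma 2.3.** *Modulo the ideal generated by $e$, the algebra generated by $T^{\pm1},g$ equals $\langle T\rangle g\langle T\rangle+g\langle T\rangle g\langle T\rangle$, and $A_2=\Gamma g\Gamma+g\Gamma g\Gamma$.*

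*Proof.* Put $G=\langle T\rangle g\langle T\rangle$. Modulo $e$ we have
$$1=g^2+mg,\quad C=gTgT,\quad Cg=TgT-mC,\quad C^{-1}g=T^{-1}gT^{-1}+mT^{-2}.$$
So $G+gG$ and $P+G$ are stable under $C^{\pm1}$. Hence $P\subset G+gG$ and $Pg\subset P+G$. The first algebra is $P+gP$, so the first claim follows.

Next, $A_2=(P+gP)\{1,Xg\}\{1,X\}$. Moreover $PXg=XPg\subset PX+XG$. This gives the second claim. ∎

## 3. Closed loops

Let $L=\mathrm{End}_{\mathcal T_2}(0)$. Through $-\otimes1$ it acts on every object $a\le n-2$ of $\mathcal T_n$. This action commutes with the morphisms of $\mathcal K$ between such objects. Define
$$\xi=\delta^{-1}\cap b\,\cup,\qquad \tau=\delta^{-1}\cap X\cup,\qquad \theta=\tau^2,$$
and define $\xi',\tau',\theta'$ in the same way from $X'$. Let $\Lambda$ be the algebra generated by $\xi,\tau,\xi',\tau'$. Let $\Lambda_0$ be the algebra generated by $\xi,\theta,\xi',\theta'$.

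In $A_2$ we have $b'=YgY$, $f'=YeY$ and $\tau'=\delta^{-1}\cap Y\cup$. So the prime extends to the automorphism of $L$ induced by $X\leftrightarrow Y$. Write $\lambda^{[k]}$ for $\lambda$ if $k$ is even and for $\lambda'$ if $k$ is odd. Use $X^{[k]}$ in the same way.

**Lemma 3.1.** *The following identities hold, as do their reversals and their primed versions:*
$$b\,\cup=\cup\,\xi,\quad f\cup=\delta\cup\theta,\quad X\cup\theta=\cup\,\tau,\quad \tau^3=\tau,$$
$$\xi\theta=l^{-1}\theta,\qquad \xi-\xi^{-1}=m(\delta\theta-1).$$
*On $a\ge1$ strands, $X\theta=\tau$. In $\mathcal T_n$, the action of $\Lambda$ commutes with the image of $\mathcal T_{n-2}$.*

*Proof.* The first two identities hold because $b$ and $f$ commute with $e$. Since also $f\cup=\delta X\cup\tau$, we get $X\cup\tau=\cup\theta$. Applying $X$ gives $\cup\tau=X\cup\theta=\cup\tau^3$. The last two displayed identities come from the relations between $g$ and $e$.

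By (P2), $X=\cap_2X\cup_1=\cap_1X\cup_2$. This gives $X\tau=\theta=\tau X$ and $X\theta=\tau$. It also gives
$$X\xi=\cap_2g_1X\cup_1=\cap_1g_2^{-1}X\cup_1=\cap_1Xg_1\cup_2=\xi X .$$
The elements $\xi,\tau$ commute with $Y$ by (P1) and (P2). Apply $*$ for the primed elements. ∎

In $A_2$ put $\kappa=XY$ and $\rho=\kappa g^{-1}$. Define
$$\omega_k=\cap\rho^k\cup,\qquad w_k=\cap T^k\cup,\qquad c=\xi\xi',\qquad c_{2j}=c^j,\qquad c_{2j+1}=c^j\xi .$$
Note that $C\cup=\cup c$.

**Lemma 3.2.**

*(a) We have $\omega_k\lambda=\lambda^{[k]}\omega_k$ for $\lambda\in\Lambda_0$. Also $w_k=c_k\omega_k$ and $\omega_k^*=\omega_k'=\omega_k$.*

*(b) We have $A_2\cup=\Gamma\cup L$. The algebra $L$ is generated by $\Lambda$ and $\omega_1,\omega_2,\dots$.*

*(c) We have $\theta\omega_k=\delta\,\tau c_{-k}\tau^{[k]}$.*

*Proof.* Let $\mathcal G$ be the algebra generated by $g,e,\kappa$, and $\mathcal G'$ the algebra generated by $b,f,b',f'$. The elements $g,e$ centralize $\mathcal G'$, and conjugation by $\kappa$ exchanges $b,f$ with $b',f'$. Also $T=b\rho$, so $T^k=(b\kappa)^k\kappa^k\rho^k$ and $\rho^*=\rho$. This proves (a).

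Conjugation by $X$ preserves $\mathcal G\mathcal G'$, so $A_2=\{1,X\}\mathcal G\mathcal G'$. By Lemma 3.1, $\mathcal G'\cup=\cup\Lambda_0$. Let $\mathcal F$ be the algebra generated by the $\omega_k$ with $k\ge1$. We claim that every word $v$ in $g,e,\kappa$ satisfies
$$v\cup\in\sum_{k\in\mathbb Z}\rho^k\cup\mathcal F,\qquad \cap v\cup\in\mathcal F .$$
Use induction on length, counting each $g$ twice. A word containing $e=\cup\cap$ splits into shorter words. Otherwise, modulo shorter words, we may take $v$ alternating and invert any $g$. Then $v\cup$ is a multiple of some $\rho^k\cup$, and $\cap v\cup$ is a multiple of some $\omega_k$ with $k\ge0$. This proves the claim.

It follows that
$$A_2\cup=\sum_k\{1,X\}\rho^k\cup\mathcal F\Lambda_0=\Gamma\cup\mathcal F\Lambda_0 .$$
Finally, $X\rho^kX=(b\kappa)^{-k}$ gives $\cap X\rho^k\cup=\delta c_{-k}\tau^{[k]}$. This proves (b). Multiplying by $\tau$ and using $\tau\cap X=\theta\cap$ gives (c). ∎

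**Lemma 3.3.** *In $\mathcal T_n$, the algebra $L$ commutes with $T$ on $t\le n-2$ strands, and it acts commutatively on $t\le n-4$ strands. For $t\le n-2$ we have $LA_t=A_tL$.*

*Proof.* The element $T_3$ commutes with $A_2$, and $T_3\cup=\cup T$, $\cap T_3=T\cap$. So $L$ commutes with $T$.

On $t\le n-4$ strands, $L$ lies in the image of $\mathcal T_{n-2}$, so it commutes with $\Lambda$. There $w_j$ also commutes with $\cap$, $T$ and $\cup$, hence with $w_k$.

For the last claim it suffices to prove $\Gamma L=L\Gamma$ on one strand. Put
$$R'=R[T^{\pm1},c^{\pm1}],\qquad \mathcal W_k=\sum_{0\le j\le k}w_jR',\qquad \Omega_k=\cap_2T_2^k\cup_2 .$$
The ring $R'$ commutes with each $w_j$, and it contains $\cap_2P\cup_1$ and $\cap_1P\cup_2$. Closing (2) and its image under $*$ therefore gives
$$\cap_2T_2^jg^{-1}\cup_2\in\sum_{0\le i<j}\Omega_iR'\quad(j\ge1),\qquad \cap_1T_1^jg^{-1}\cup_2\in\mathcal W_j\quad(j\ge0).$$
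Multiply (1) by $g^{-1}$ on the right and apply $\cap_2(\cdot)\cup_2$. Since $\cap_2gT_1^kg^{-1}\cup_2=w_k$, induction gives $\Omega_k-w_k\in\mathcal W_{k-1}$. So $\mathcal W_k=\sum_{j\le k}\Omega_jR'$. Both $\Omega_j$ and $c$ commute with $\Gamma$, whence $\Gamma\mathcal W_k=\mathcal W_k\Gamma$. As $L$ is generated by $\Lambda$ and the $w_k$ with $k\ge1$, we are done. ∎

Write $E_t$ for the algebra $LA_t$. For a partition $\mu$, put $\omega_\mu=\omega_{\mu_1}\omega_{\mu_2}\cdots$.

**Lemma 3.4.** *Let $t\ge1$ and $i,j\in\{0,1\}$. Then*
$$E_t\theta^{[j]}=\sum_{q\in\mathbb Z}\sum_{i}c^q\,\theta^{[i]}E_t\theta^{[j]},\qquad \theta^{[i]}E_t\theta^{[j]}=\sum_{|\mu|\equiv i+j\ (\mathrm{mod}\ 2)}\theta^{[i]}\omega_\mu A_t .$$
*After multiplication by $\theta^{[i]}\omega_\mu$, the element $X^{[i]}$ commutes with $A_t$. If $\mu$ has an odd part, both $X$ and $X'$ do.*

*Proof.* By Lemma 3.2(a,c), $L\theta^{[j]}=\Lambda\theta^{[j]}$. Since $\tau^{[i]}=\theta^{[i]}X^{[i]}$, we get $E_t\theta^{[j]}=\Lambda_0\theta^{[j]}A_t$.

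The element $X\theta=\tau$ commutes with $X'$, so $T^2\theta=\theta$. Likewise $T^2\theta'=\theta'$. Thus Lemma 3.2(c) and its primed version read
$$\theta^{[i]}\omega_k=\nu_k^{[i]}T^k,\qquad\text{where }\nu_k=\delta\,\theta c_{-k}\theta^{[k]}\in\Lambda_0 .\tag{3}$$

Consider a word in the generators of $\Lambda_0$ that ends in $\theta^{[j]}$. Modulo words with fewer letters $\xi,\xi'$, we may invert these letters and assume that they alternate between successive idempotents. A letter $\xi^{[i]}$ next to $\theta^{[i]}$ is a scalar. So the word is a combination of products $c^q\theta^{[i]}\nu_{k_1}^{[i]}\nu_{k_2}^{[i+k_1]}\cdots$ with all $k_r\ge1$.

By (3), this proves both formulas except for the order of the $\omega$'s. The order is immaterial, because
$$\theta^{[i+r]}\omega_r\omega_k=\omega_r\nu_k^{[i]}T^k=\nu_k^{[i+r]}T^k\omega_r=\theta^{[i+r]}\omega_k\omega_r .$$

Finally, $\theta^{[i]}\omega_\mu$ lies in $\Lambda\theta^{[i]}\Lambda$. If $\mu$ has an odd part, it lies in both $\Lambda\theta\Lambda$ and $\Lambda\theta'\Lambda$. The last assertions follow since $\theta^{[i]}X^{[i]}\in\Lambda$. ∎

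## 4. Spanning

### 4.1 Cups

For $i<j$ and $\gamma\in\Gamma$ put
$$d_{ij}=(g_{i-1}\cdots g_1)(g_{j-1}\cdots g_2),\qquad u_{ij}^\gamma=d_{ij}\gamma\cup,\qquad v_{ij}^\gamma=\cap\gamma^{-1}d_{ij}^* .$$

**Lemma 4.1.** *In $\mathcal T_n$, for $t\le n-2$,*
$$\mathrm{End}(t)=E_t,\qquad \mathrm{Hom}(t,t+2)=\sum u_{ij}^\gamma E_t .$$
*For $a,b\le n-2$ we have $\mathrm{Hom}_{\mathcal T_n}(a,b)=\mathrm{Hom}_{\mathcal T_{n-2}}(a,b)L$.*

*Proof.* First let $t=n-2$. Put $S=\sum u_{ij}^\gamma E_t$, which equals $\sum d_{ij}A_2\cup E_t$ by Lemma 3.2(b).

By (F1), $\mathcal K(n,t)=\sum_{j\le3}K_t\cap_jK_2(1_2\otimes K_t)$. We have $\cap_1\gamma\cup\in L$, $\cap_2\gamma\cup=\gamma$ and $\cap_3\gamma\cup=\gamma e$. Therefore
$$\mathcal K(n,t)\,A_2\cup\ \subset\ E_t .\tag{4}$$
Also $K_n=\sum d_{ij}(K_2\otimes K_t)+\sum d_{ij}\cup\mathcal K(n,t)$. So $S=K_nA_2\cup E_t$, and $S$ is stable under $K_n$.

We show that $S$ is stable under $\Gamma$. Each $d_{1j}$ commutes with $\Gamma$. For $i\ge2$, the element $d_{ij}$ is a word in $g_2,g_3,\dots$ times $g_1g_2$, and $g_1g_2\gamma\cup_1=g_1\gamma g_1^{-1}\cup_2$. It therefore suffices to show $A_2\cup_2\subset S$. This follows from Lemma 2.3 and the formulas
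$$\gamma\cup_2=\cup_2\gamma,\qquad \gamma g_1\cup_2=g_2^{-1}\gamma\cup_1,\qquad \cap_1A_2\cup_2=L\cap_1\Gamma\cup_2=L\Gamma .$$

Hence $\mathrm{Hom}(t,n)=A_n\cup=S$, and (4) gives $\mathrm{End}(t)=E_t$. Passing to retracts of $n-2$ gives the last assertion. The case $t<n-2$ then follows by induction on $n$. ∎

A *half-diagram* $D$ is a partial matching of $\{1,\dots,n\}$ whose arcs are labelled by elements of $\Gamma$. If $D$ has $t$ free points, define $u_D:t\to n$ recursively. Let $D^-$ be $D$ with the point $n$ removed.

* If $n$ is free, put $u_D=u_{D^-}\otimes1$.
* If $n$ is joined, with label $\gamma$, to the $i$-th free point of $D^-$, put $u_D=(u_{D^-}\otimes1)\,u^\gamma_{i,t+2}$.

So $u_D$ is a product of cups $u_{ij}^\gamma$. Let $v_D$ be the reversed product of the corresponding $v_{ij}^\gamma$.

**Lemma 4.2.** *In $\mathcal T_n$ we have $\mathrm{Hom}(t,n)=\sum_Du_D\,\mathrm{End}(t)$ modulo morphisms factoring through $t-2$.*

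*Proof.* Use induction on $n$. We may assume $t\le n-2$. Every $u_{ij}^\gamma:n-2\to n$ lies in $A_{n-1}\cup_{n-1}$. For $j<n$ this follows from $\cap_{n-2}\cup_{n-1}=1$. For $j=n$ it follows from $g_{n-1}\cdots g_2\cup_1=g_1^{-1}\cdots g_{n-2}^{-1}\cup_{n-1}$. So Lemma 4.1 gives
$$\mathrm{Hom}(t,n)=\bigl(\mathrm{Hom}_{\mathcal T_{n-1}}(t+1,n-1)\otimes1\bigr)\cup_{t+1}L .$$
By induction, this lies in
$$\sum(u_{D^-}\otimes1)\,\mathrm{Hom}(t,t+2)+\bigl(\mathrm{Hom}_{\mathcal T_{n-1}}(t-1,n-1)\otimes1\bigr)E_t .$$
Apply Lemma 4.1 to the first summand. Cups with $j=t+2$ give elements $u_D$, and the other cups fall into the second summand. Apply induction to the second summand. ∎

### 4.2 The basis

For $s\subset\{0,1\}$ put
$$\varepsilon_s=\prod_{i\in s}\theta^{[i]}\prod_{i\notin s}(1-\theta^{[i]}),\qquad \Gamma_s=\langle X^{[i]}:i\notin s\rangle .$$
Let $\mathcal H_s\subset A_t$ consist of one reduced word for each element of the Coxeter group $\Gamma_s\wr S_t$. The generators are $X,g_1,\dots,g_{t-1},Y$ if $s=\emptyset$. Otherwise they are the $g_j$ and the $X^{[i]}$ with $i\notin s$.

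Let $Z_\emptyset$ consist of the elements $\xi^a\xi'^{a'}\omega_\mu$ with $a,a'\in\{0,1\}$, where $a'=0$ if $\mu$ has an odd part. For $s\ne\emptyset$, let $Z_s$ consist of the four products $\zeta_0\zeta_1$, where $\zeta_i\in\{1,\tau^{[i]}\}$ for $i\in s$ and $\zeta_i\in\{1,\xi^{[i]}\}$ for $i\notin s$.

Define the following families of homogeneous elements of $A_n$.

* $\mathfrak B_0$ is $\mathcal H_\emptyset$, with $t=n$.
* $\mathfrak B_1$, with $t=n-2$, consists of all $u_D\,\lambda\,\omega_{k_1}\cdots\omega_{k_r}\,x\,v_{D'}$. Here $\lambda$ is an alternating word in $\xi,\xi'$, the $k_i$ form an *ordered* sequence of positive integers, and $x\in\mathcal H_\emptyset$.
* $\mathfrak B_2$, with $t=n-2$, consists of all $u_\alpha\,\theta^{[i]}\omega_\mu\,x\,u_{\alpha'}^*$. Here $u_\alpha=d_{jk}T^p\cup c^q$ with $j<k$ and $p,q\in\mathbb Z$. If $\mu$ has no odd part, $x$ is $1$ or $X^{[i]}$ times an element of $\mathcal H_{\{i\}}$. Otherwise $x$ is $1$, $X$, $X'$ or $XX'$ times an element of $\mathcal H_{\{0,1\}}$.
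* $\mathfrak B_3(t)$ consists of all $u_D\,\varepsilon_s\,\zeta\,x\,v_{D'}$. Here $D,D'$ have $t$ free points and labels in $\Gamma_s$, while $\zeta\in Z_s$ and $x\in\mathcal H_s$.

Empty words and partitions are allowed. We shall prove that
$$\mathfrak B=\mathfrak B_0\sqcup\mathfrak B_1\sqcup\mathfrak B_2\sqcup\bigsqcup_{t\le n-4}\mathfrak B_3(t)$$
is a basis of $A_n$.

Let $J_t\subset A_n$ be the ideal of morphisms factoring through $t$. Let $J'$ be the ideal generated by $J_{n-4}$, $\cup\theta\cap$ and $\cup\theta'\cap$. Let $\mathfrak k$ be the ideal generated by $\cup[L,L]\cap$.

**Proposition 4.3.** *The set $\mathfrak B$ spans $A_n$. The set $\mathfrak C=\mathfrak B_0\sqcup\bigsqcup_{t\le n-2}\mathfrak B_3(t)$ spans $A_n/\mathfrak k$.*

*Proof.* The quotient $A_n/J_{n-2}$ is the Hecke algebra of type $\tilde C_n$ with $X^2=Y^2=1$. It has basis $\mathfrak B_0$. By Lemma 4.2 and $*$, the layer $J_t/J_{t-2}$ is spanned by the spaces $u_DE_tv_{D'}$. Lemma 3.2 then shows that $\mathfrak B_1$ spans $J_{n-2}/J'$.

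We have $\Gamma P=P\{1,X^{[i]}\}$, $X^{[i]}\cup\theta^{[i]}=\cup\tau^{[i]}$ and $P\cup=\sum RT^p\cup c^q$. So Lemmas 4.1 and 3.4 give
$$\mathrm{Hom}(n-2,n)\,\theta^{[j]}=\sum_{\alpha,i}u_\alpha\,\theta^{[i]}E_{n-2}\theta^{[j]} .$$
By $*$ and the rest of Lemma 3.4, $\mathfrak B_2$ spans $J'/J_{n-4}$.

Now suppose that $L$ acts commutatively on $t$ strands. This holds for $t\le n-4$, and modulo $\mathfrak k$ it holds for $t=n-2$. The $\varepsilon_s$ are then central idempotents of $E_t$ with sum $1$. Lemma 3.2(a) gives $(\xi-\xi')\omega_k=0$ for odd $k$. By Lemmas 3.1 and 3.2(c), $\varepsilon_sE_t$ is spanned by $\varepsilon_sZ_s\mathcal H_s$, modulo morphisms through $t-2$.

It remains to move the labels into $\Gamma_s$. Consider one cup in $u_D$, and let $v$ be the product of the cups to its right. Then $\Lambda$ commutes with $v$. In $A_2$ we have
$$X\cup\theta=\cup\tau,\quad XY\cup\theta=Y\cup\tau,\quad gY\cup=Y\cup\xi',\quad eY\cup=\delta\cup\tau' .$$
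So if $0\in s$, the space $\{1,Y\}\cup v\,\varepsilon_s\Lambda$ is stable under $A_2$. It equals $\{1,X'\}\cup v\,\varepsilon_s\Lambda$, since $X'\cup=lY\cup\xi'$. Symmetrically, if $1\in s$, then $\{1,X\}\cup v\,\varepsilon_s\Lambda$ is stable. If $s=\{0,1\}$, then $\cup v\,\varepsilon_s\Lambda$ is stable. This reduces the labels of $D$, and $*$ does the same for $D'$. ∎

## 5. Independence in the tangle algebra

For $s\subset\{0,1\}$, let $\bar Z_s$ be the commutative $\mathbb Z[\delta^{\pm1}]$-algebra generated by involutions $\tau^{[i]}$ for $i\in s$ and $\xi^{[i]}$ for $i\notin s$. If $s=\emptyset$, also adjoin variables $w_1,w_2,\dots$ with $(\xi-\xi')w_k=0$ for odd $k$.

The group algebra $\bar Z_s\Gamma_s$ has the anti-involution $X^{[i]}\mapsto\xi^{[i]}X^{[i]}$. It has a trace invariant under this anti-involution: $\mathrm{tr}(1)=\delta$, $\mathrm{tr}(T^{\pm k})=w_k$ when $s=\emptyset$, and $\mathrm{tr}=0$ on elements of order two.

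Let $\mathcal D_s$ be the category of Brauer diagrams whose oriented strands carry labels from $\bar Z_s\Gamma_s$. Labels multiply along a strand. Reversing a strand applies the anti-involution, and a closed strand is replaced by the trace of its label. Morphism spaces are free over $\bar Z_s$ on the $\Gamma_s$-labelled diagrams.

Define a functor $\mathcal T\to\mathcal D_s$ by setting $l=1$, $m=0$ and forgetting over- and under-crossings. A twist around pole $i$ becomes the label $X^{[i]}$ if $i\notin s$, and the scalar $\tau^{[i]}$ if $i\in s$. Relations (P1) and (P2) are clear. For $0\notin s$, (P3) holds because $be=\xi e=eb$ and $ef=fe=0$. For $0\in s$ it is trivial. The second pole is symmetric.

Let $\mathrm{BrD}^+\subset\prod_s\mathrm{End}_{\mathcal D_s}(n)$ be the subalgebra spanned by the diagonal image of $\Gamma\wr S_n$ and the $\bar Z_s$-multiples of diagrams with a horizontal strand. Define $\mathrm{BrD}(\tilde D_n)$ to be its even part.

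The element $\varepsilon_s$ maps to the identity of the factor $s$, and $Z_s$ maps to a basis of $\bar Z_s$. Hence **$\mathfrak C$ maps to a basis of $\mathrm{BrD}^+$**. To lift this independence we must exclude torsion.

**Proposition 5.1.** *The morphism spaces of $\mathcal T\otimes O$ are torsion-free. Hence $\mathfrak C$ is independent in $\mathrm{End}_{\mathcal T}(n)$.*

*Proof.* Work over $O$. By bending strands on the right, it suffices to treat $\mathrm{Hom}(0,r)$.

Let $M_X(a)$ and $M_Y(a)$ be $\mathrm{Hom}(0,a)$ in the categories with only the left pole and only the right pole. By the one-pole form of Lemma 2.2, each is a direct limit of direct summands of the algebras $B(D_N)\rtimes\mathbb Z/2$. So each is torsion-free by (F2). Put
$$M(r)=\Bigl(\bigoplus_{a,a'}\mathcal K(a+a',r)\otimes M_X(a)\otimes M_Y(a')\Bigr)\Big/\sim,$$
where $F(F_1\otimes F_2)\otimes p\otimes q\sim F\otimes F_1p\otimes F_2q$.

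Every even $a\le N$ is a retract of an even $N$. So $M(r)$ is the direct limit of the modules
$$\mathcal K(2N,r)\otimes_{K_N\otimes K_N}\bigl(M_X(N)\otimes M_Y(N)\bigr).$$
Since $K_N\otimes K_N$ is separable, each of these is a direct summand of the tensor product over $O$. Hence $M(r)$ is torsion-free.

We make $M$ a $\mathcal T$-module. Define $\mathsf x,\mathsf y:M(r)\to M(r+2)$ by
$$\mathsf x(F\otimes p\otimes q)=(1_2\otimes F)\otimes X\cup_1p\otimes q,$$
$$\mathsf y(F\otimes p\otimes q)=(F\otimes1_2)\otimes p\otimes Y\cup_{a'+1}q .$$
These are well defined and commute, and $\mathsf xF=(1_2\otimes F)\mathsf x$, $\mathsf yF=(F\otimes1_2)\mathsf y$. Put $X=\cap_2\mathsf x$ and $Y=\cap_r\mathsf y$. Then (P2) holds, $XY=YX$ for $r\ge2$, and $X\cup_1=\mathsf x$.

Each remaining relation for $X$ has the form $\mathsf r=0$, where $\mathsf r$ is an expression in $X,g,e$. By (P2) and the zigzag identity, it is equivalent to $\mathsf r\cup_2\cup_1=0$. Moving all $\mathsf x$'s to the right turns this into $\sum_k(F_k\otimes\mathrm{id})\mathsf x^k=0$, with fixed $F_k\in\mathcal K(2k,4)$. That identity holds in $M_X$. It therefore holds in $M$, because
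$$(F_k\otimes\mathrm{id})\,\mathsf x^k(F\otimes p\otimes q)=(1_4\otimes F)\otimes(F_k\otimes\mathrm{id})(X\cup_1)^kp\otimes q .$$
The same argument applies to $Y$.

Placing $p$ and $q$ side by side and applying $F$ defines a $\mathcal T$-module map $M\to\mathrm{Hom}(0,-)$. It sends $1\otimes1\otimes1$ to the identity of $0$, so it splits. Thus $\mathrm{Hom}(0,r)$ embeds in $M(r)$. ∎

## 6. Independence of $\mathfrak B_1$

We construct a module for the classical limit in which the loops do not commute, and then deform it. Let $t=n-2$.

Let $\Gamma$ act on $\mathbb R$ by $X:x\mapsto-x$ and $X':x\mapsto1-x$. Then $\hat W=\Gamma\wr S_n$ acts on $\mathbb R^n$. Its even subgroup $W$ is the Weyl group of type $\tilde D_n$. The walls are $x_i\pm x_j\in\mathbb Z$, and $W$ permutes them transitively. The stabilizer in $\hat W$ of $H_1=\{x_1=x_2\}$ is
$$\hat G=\langle g\rangle\times\langle b,b'\rangle\times(\Gamma\wr S_t).$$

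Consider the monoid generated by involutions $\xi,\xi'$ and letters $\omega_1,\omega_2,\dots$, subject to $\omega_k\xi^{[i]}=\xi^{[i+k]}\omega_k$. It is the semidirect product of an infinite dihedral group and a free monoid. Let $\mathcal E$ be the monoid algebra over $\Bbbk$ of its direct product with $\Gamma\wr S_t$. The group $\hat G$ acts on $\mathcal E$ by left multiplication, with $g,b,b'$ acting as $1,\xi,\xi'$. Put
$$N=\Bbbk\hat W\otimes_{\hat G}\mathcal E=\bigoplus_{\text{walls }H}N_H .$$
This is a permutation module with stabilizers of order two. So it is projective over every subgroup of $\hat W$.

Let $\cup v=1\otimes v$. Define a $\hat G$-map $\cap:N\to\mathcal E$ by
$$\cap(1\otimes v)=\delta v,\qquad \cap(g_2\otimes v)=v,\qquad \cap(\rho^k\otimes v)=\omega_kv\quad(k\ge1),$$
and by $\cap N_H=0$ for $H\perp H_1$.

This is well defined. The walls $H_1$, $g_2H_1$ and $\rho^kH_1$ represent the $\hat G$-orbits of walls not perpendicular to $H_1$. The stabilizer in $\hat G$ of $g_2H_1$ commutes with $g_2$. The stabilizer of $\rho^kH_1$ is $\langle b,b'\rangle\times(\Gamma\wr S_t)$, and equivariance under it is the defining relation of $\mathcal E$.

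Let the operators $e_H$ be the conjugates of $e_{H_1}=\cup\cap$. Then $e_HN=N_H$. On $N_{H'}$, the operator $e_H$ is:

* multiplication by $\delta$, if $H'=H$;
* zero, if $H'\perp H$;
* the reflection exchanging $H$ and $H'$, if they meet at $60^\circ$.

These facts and equivariance give the relations of $\mathrm{Br}(\tilde D_n)$. So $N$ is a module for the classical limit of $A_n$. On $\mathcal E$, the elements $\tau,\tau'$ act as zero, while $\xi,\xi',\omega_k$ and $A_t$ act by left multiplication.

**Lemma 6.1.** *The action on $N$ lifts to a homomorphism $B(\tilde D_n)\otimes O\to\mathrm{End}_\Bbbk(N)[[h]]$.*

*Proof.* Proper subsets $I$ of the nodes index the faces of the fundamental alcove, which is a simplex. Let $W_I$ and $\mathrm{Br}_I$ be the corresponding Weyl group and Brauer algebra over $\Bbbk$. Let $\Phi_I$ be the set of walls containing the face, and put $N_I=\bigoplus_{H\in\Phi_I}N_H$. A family of vector spaces indexed by $I$, with restriction maps to smaller subsets, has a cellular cochain complex on this simplex.

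Suppose a lift modulo $h^r$ is given. At each vertex $I$, separability (F2) lets us lift its restriction to $B(I)$ modulo $h^{r+1}$. Along an edge, two such lifts differ by $h^r$ times a derivation, and all derivations of $\mathrm{Br}_I$ are inner. The differences thus form a $1$-cocycle for the family
$$\mathcal Q_I=\mathrm{Der}(\mathrm{Br}_I,\mathrm{End}\,N)=\mathrm{End}(N)/\mathrm{End}_{\mathrm{Br}_I}(N).$$
If it is a coboundary, the lifts can be adjusted to agree. They then give a lift modulo $h^{r+1}$, since every defining relation involves at most two nodes. So it suffices to prove $H^1(\mathcal Q)=0$.

Let $\mathcal S_I$ consist of the $W_I$-endomorphisms that preserve $N_H$ for every $H\in\Phi_I$. Then
$$\mathrm{End}_{\mathrm{Br}_I}(N)\subset\mathcal S_I\subset\mathrm{End}_{W_I}(N)\subset\mathrm{End}(N).$$
We show that each successive quotient has $H^1=0$. Let $G=\hat G\cap W$, and write $C_*$ for cellular chains over $\Bbbk$. Cell stabilizers are finite, so $C_*(\mathbb R^n)$ and $C_*(H_1)$ are projective resolutions of $\Bbbk$ over $W$ and $G$ respectively.

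*Top quotient.* A constant family is acyclic. So $H^1$ of the top quotient equals $H^2$ of $\mathrm{Hom}_W(C_*(\mathbb R^n),\mathrm{End}\,N)$. This is $\mathrm{Ext}^2_W(N,N)=0$.

*Middle quotient.* It equals $\bigl(\prod_{H\in\Phi_I}\mathrm{Hom}(N_H,N/N_H)\bigr)^{W_I}$. Its complex is $\mathrm{Hom}_G\bigl(C_*(H_1),\mathrm{Hom}(N_{H_1},N/N_{H_1})\bigr)$. So $H^1=\mathrm{Ext}^1_G(N_{H_1},N/N_{H_1})=0$.

*Bottom quotient.* For $a\in\mathcal S_I$ and $H\in\Phi_I$, the commutator $[e_H,a]$ has image in $N_H$. It vanishes on $N_I$, by the description of $e_H$ above. So the bottom quotient embeds in
$$\Bigl(\prod_{H\in\Phi_I}\mathrm{Hom}(N/N_I,N_H)\Bigr)^{W_I}.$$
On $N_I$, the operator $\sum_{H\in\Phi_I}e_H$ is $\delta$ plus an operator defined over $\mathbb Q$ that preserves the span of each $W_I$-orbit of basis vectors. It is therefore invertible. So every family $(a_H)$ in the displayed space equals $(e_Ha)$ for a unique map $a:N/N_I\to N_I$. This map lies in $\mathcal S_I$, so the embedding is onto.

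The complex of the bottom quotient is therefore $\mathrm{Hom}_G(D_*,N_{H_1})$, where
$$D_*=\bigoplus_{H\ne H_1}C_*(H_1,H_1\cap H)\otimes N_H .$$
Each $H_1\cap H$ is empty or contractible. So $D_*$ is a projective resolution of the sum of the $N_H$ with $H\ne H_1$ parallel to $H_1$. This sum is a $G$-summand of $N$, hence projective. Again $H^1=0$. ∎

We use the following *degree argument* twice. Suppose $\sum_\alpha x_\alpha G_{\alpha\alpha'}=0$ for all $\alpha'$. Suppose that only finitely many $x_\alpha$ are nonzero, and that each is a $\Bbbk$-combination of operators defined over $\mathbb Q$. Suppose that $G$ is a polynomial in $\delta$, defined over $\mathbb Q$, whose leading coefficient is a permutation matrix. Then all $x_\alpha$ vanish, as one sees by clearing denominators and comparing top degrees in $\delta$.

**Proposition 6.2.** *$\mathfrak B_1$ is independent modulo $J'$.*

*Proof.* We have $N=\bigoplus_Du_D\mathcal E$. The operator $v_Du_{D'}$ equals $\delta$ if $D=D'$, and otherwise it does not involve $\delta$. The middle factors of the elements of $\mathfrak B_1$ form a basis of $\mathcal E$. By the degree argument, $\mathfrak B_1$ acts independently on $N$.

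Take a homogeneous relation modulo $J'$. Multiply it by $1$, $X$, $Y$ or $XY$ so that it lies in $B(\tilde D_n)$. The even part of $J'$ lies in the ideal generated by the products $e_ie_j$ with $i,j$ distinct and non-adjacent. In the lift of Lemma 6.1, each $\delta^{-2}e_ie_j$ is an idempotent divisible by $h$, hence zero. So the relation holds in $\mathrm{End}(N)[[h]]$. Its terms are independent modulo $h$, so it is trivial. ∎

## 7. Independence of $\mathfrak B_2$

Let $t=n-2$ and work over $O$.

The affine Kauffman category has invertible dots $y_i$, with $y_{i+1}=g_iy_ig_i$ and $y_iy_{i+1}\cup_i=\cup_i$. It has an anti-involution $*$ fixing dots and crossings. Put $p_k=\cap y_1^k\cup$. The basis theorem (F3) gives the following facts.

* $\mathrm{End}(0)=O[p_1,p_2,\dots]$.
* Modulo morphisms through $t-2$, the algebra $\mathrm{End}(t)$ is the affine Hecke algebra of $GL_t$ over $\mathrm{End}(0)$.
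* Modulo such morphisms, $\mathrm{Hom}(t,t+2)$ is a free right module over this algebra. A basis is given by $g_{j-1}\cdots g_{i+1}y_i^p\cup_i$ with $i<j$ and $p\in\mathbb Z$.

### The space $V$

Fix $d\in\{1,2\}$. Let $\mathcal P=O[p_1,p_2,\dots]$, with the odd $p_k$ set to zero if $d=2$. Let $\mathsf H$ be the affine Hecke algebra of $GL_t$ modulo $T_1^d=1$. It is a Hecke algebra of type $A_{t-1}$ or $B_t$.

Let $V_0=\mathcal P[z^{\pm1}]\otimes\mathsf H$, with $y_i$ acting as $z^{-1}T_i$ and each $e_i$ as zero. Let $V=\mathrm{Hom}(t,n)\otimes_{\mathrm{End}(t)}V_0$. Then
$$V=\bigoplus_{i<j}g_{j-1}\cdots g_{i+1}V_i,\qquad V_i=\bigoplus_py_i^p\cup_iV_0 .\tag{5}$$
Put $T_i=zy_i$ on $V$. If $d=2$, keep only the parts of $V_0$, $V_i$ and $V$ of even degree, where $z$ and the $y_i$ are odd.

Identify $U=\mathrm{Hom}(0,2)$ with $\mathcal P[y^{\pm1}]$. The form $\langle u,u'\rangle=u^*u'=\cap(uu')$ is symmetric, and $g$ is self-adjoint for it. Sending $z$ to $y^{-1}$ identifies $V_0$ with $U\otimes\mathsf H$ and $V_1$ with $U\otimes_{\mathcal P}U\otimes\mathsf H$, or with their even parts if $d=2$. On $V_1$, the elements $g,e$ act on the first factor, and
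$$T_1=y\otimes y^{-1},\qquad T_2=y^{-1}\otimes y^{-1},$$
$$\cap_2(y^p\otimes y^r\otimes v)=y^{p+r}\otimes T_1^pv .\tag{6}$$

### The operator $X$

Let $Q_j$ be the $\mathcal P$-algebra generated by $g_i,e_i,T_i^{\pm1}$ for $i\ge j$. Put $V'=Q_2\cup_2V_0$ and $\pi=T_1^d-1$.

The operator $\pi$ kills $V'$, and it is injective on $\bigoplus_jg_{j-1}\cdots g_2V_1$. By (5), these two spaces are complementary. Hence $V/V'$ is the module of the affine Hecke quotient of $Q_2$ induced from the $\langle Q_3,T_2^{\pm1}\rangle$-module $V_1$.

Let $\sigma$ exchange the two factors $U$ of $V_1$. It multiplies $y^p\otimes y^r$ by $T_1^{r-p}$. So $\sigma=1+\pi\partial$ for a unique operator $\partial$. Like $\sigma$, the operator $\partial$ commutes with $Q_3$ and $T_2$. It therefore extends to a $Q_2$-endomorphism of $V/V'$. Since $\pi$ defines a map $V/V'\to V$, we may put
$$X=1+\pi\partial,\qquad X'=XT_1\qquad\text{on }V .$$
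Then $X$ commutes with $Q_2$, equals $1$ on $V'$, and equals $\sigma$ on $V_1$. As $V=V'+Q_2V_1$, we get $X^2=1$ and $XT_1X=T_1^{-1}$. So $X'$ is also an involution commuting with $Q_2$. Moreover $bb'=T_1T_2=C$, which commutes with $g$ and $e$.

**Lemma 7.1.** *These operators make $V$ an $A_n$-module killed by $J_{n-4}$.*

*Proof.* **Step 1: $e$ commutes with $f$ and $f'$.**

On $V_0$, the operator $\tau=\delta^{-1}\cap X\cup$ is $\delta^{-1}e$ acting on $U$. So $X\cup\tau=\cup\tau$. This gives $fe=\delta\cup\tau\cap$, while $ef=\delta\cup\tau\cap X$. We must therefore show $\tau\cap X=\tau\cap$.

This is clear on $V'$. On $V_1$ it is the symmetry of $(\cap u)(\cap u')$ in $u$ and $u'$. On $g_2V_1$, use $\cap_1g_2=\cap_2g^{-1}$ and (6). The claim there becomes $\langle g^{-1}u,u'\rangle=\langle g^{-1}u',u\rangle$, which holds. The factor $T_1^p$ in (6) is the same on both sides: it is $1$ for $d=1$, and for $d=2$ it depends only on the common parity of $u$ and $u'$. The remaining summands follow by applying $g_3,g_4,\dots$.

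On $V_1$ we have $X'(u\otimes u')=y^{-1}u'\otimes yu$. So $\tau'=\delta^{-1}yey^{-1}$ on $V_0$. If $d=2$, then $\tau'=0$ because the odd loops vanish, and $ef'=f'e=0$. If $d=1$, then $X'=1$ on $V'$ and $X'\cup\tau'=\cup\tau'$. The previous argument applies, since $(\cap u)(\cap y^{-1}u')$ and $\langle g^{-1}u,y^{-1}u'\rangle$ are invariant under $X'$.

**Step 2: if $a\in\{e,g\}$ commutes with $f$ and $f'$, then it commutes with $b$ and $b'$.**

Put $\Delta=[a,b]$ and $\Delta'=[a,b']$. The skein relation gives $\Delta=[a,b^{-1}]=-b^{-1}\Delta b^{-1}$. So $\ker\Delta$ is stable under $b^{\pm1}$. Likewise $\ker\Delta'$ is stable under $b'^{\pm1}$. But
$$\Delta'=[a,b'^{-1}]=[a,C^{-1}b]=C^{-1}\Delta .$$
So the two kernels coincide, and this common kernel is stable under $C^{\pm1}$. It is also stable under $Q_3$.

The kernel contains $V_1$, where $a$ and $b$ act on different factors. It contains the $K_2$-stable spaces $Q_3\cup_3V_0$ and $K_n\cup(1\otimes\mathsf H)$, on which $X=1$. If $d=1$, it also contains $K_n\cup(y\otimes\mathsf H)$, on which $X'=1$.

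The space $V_2$ is generated under $C^{\pm1}$ and $Q_3$ by the spaces $\cup_2(y^i\otimes\mathsf H)$. Here $i=0$ if $d=2$, and $i\in\{0,1\}$ if $d=1$. So $V_2$ lies in the kernel.

Modulo $V_1+V_2$, the map $g_2$ on $V_1$ intertwines $T_1T_3$ with $C$, and $T_2$ with $T_3$. The spaces $\cup(y^i\otimes\mathsf H)$ generate $V_1$ over $\mathcal P$ under $(T_1T_3)^{\pm1}$ and $T_2^{\pm1}$. So $g_2V_1$ lies in the kernel. By (5), the kernel is all of $V$.

**Conclusion.** Steps 1 and 2 give $[e,b]=[e,b']=0$. Conjugating by $X$ and $X'$ gives $[g,f]=[g,f']=0$. Step 2 then gives $[g,b]=[g,b']=0$. This is (P3) for both poles. Finally, $X$ commutes with $g^{-1}X'g=(gXg)^{-1}T_2$, and $e_1e_3V=0$ by construction. ∎

**Proposition 7.2.** *$\mathfrak B_2$ is independent modulo $J_{n-4}$.*

*Proof.* The module $V$ is free over $O$, so we may test independence modulo $h$.

On $V_0$ we have $X=1$, while $X'=T_1$ and the $g_i$ act on $\mathsf H$. Also $c=y^{-2}$, $\xi y^r=y^{-r}$ and $w_k=p_ky^{-k}$. The image of $\theta^{[i]}$ is $M_i=\mathcal Py^i\otimes\mathsf H$, except that $M_1=0$ when $d=2$. For $j\equiv i+|\mu|$, the element $\theta^{[i]}\omega_\mu$ maps $y^j\otimes v$ to $p_{\mu_1}p_{\mu_2}\cdots y^i\otimes v$.

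The sum of the spaces $u_\alpha M_i$ is direct, and $u_\alpha$ is injective on $M_i$. The map $\delta\theta^{[j]}u_\alpha^*u_{\alpha'}:M_i\to M_j$ equals $\delta^2$ when $i=j$ and $\alpha,\alpha'$ have the same positions and opposite exponents $p,q$. In all other cases it has degree at most one in $\delta$. By the degree argument, a relation among elements of $\mathfrak B_2$ gives, for each pair $\alpha,\alpha'$, a relation among their middle factors acting on $V_0$.

We may assume that the relation is homogeneous. The prefix $1$, $X$, $X'$ or $XX'$ in $x$ is then determined by the other data.

Take $d=2$. The middle factors with $i=0$ and no odd part act independently, and all other middle factors act as zero. So the coefficients of this first kind vanish.

The anti-involution $*$ permutes $\mathfrak B_2$. It exchanges the elements of the first kind with those having $i=1$ and no odd part. So these coefficients vanish too.

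Take $d=1$. The remaining middle factors act independently. ∎

## 8. Proofs of the theorems

**Proof of Theorem A.** Part 1 is Lemma 2.2.

*Part 2.* By Proposition 4.3, $\mathfrak B$ spans $A_n$. Consider a linear relation among its elements. The coefficients of $\mathfrak B_0$ vanish, by passing to the Hecke quotient. Those of $\mathfrak B_1$ then vanish by Proposition 6.2, those of $\mathfrak B_2$ by Proposition 7.2, and the rest by Proposition 5.1. So $\mathfrak B$ is a homogeneous basis of $A_n$. Its even elements form a basis of $B(\tilde D_n)$.

*Parts 3 and 4.* By Lemma 4.1, every morphism between $n-2$ and $n$ in $\mathcal T$ comes from $\mathcal T_n$. So the image of $A_n$ in $\mathrm{End}_{\mathcal T}(n)$ is spanned by the braids and the tangles through $n-2$. Thus $\varphi$ is onto.

By Lemma 3.3, $\mathfrak k$ maps to zero. The set $\mathfrak C$ spans $A_n/\mathfrak k$ and is independent in $\mathrm{End}_{\mathcal T}(n)$. Hence the kernel is exactly $\mathfrak k$, and $\mathfrak C$ is a basis of the image. By §5, this basis specializes to a basis of $\mathrm{BrD}^+$. Now take even parts.

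*Part 5.* Let $\mathfrak k_r$ be the ideal generated by the elements $\cup[\lambda,\nu]\cap$ with $\lambda,\nu\in\{\xi,\xi',\tau,\tau',\omega_1,\dots,\omega_r\}$. Then $\mathfrak k$ is the increasing union of the $\mathfrak k_r$.

In the construction of $N$, replace $\mathcal E$ by its quotient by $\xi=\xi'=1$ and $\omega_j\omega_k=\omega_k\omega_j$ for $j,k\le r$. The resulting module is killed by $\mathfrak k_r$, but not by $\cup[\omega_r,\omega_{r+1}]\cap$. So $\mathfrak k$ is not finitely generated. It is generated by its even part $\ker\varphi$, so $\ker\varphi$ is not finitely generated either. Since $B(\tilde D_n)$ is a finitely generated algebra, its quotient $\mathrm{KT}(\tilde D_n)$ is not finitely presented. ∎

**Proof of Theorem B.** Define a category like $\mathcal T_n$ with one invertible generator $T$ in place of $X$ and $Y$. Impose $T(1\otimes F)=(1\otimes F)T$, and require $TgT$ to commute with $g$ and $e$. The proof of Lemma 2.2 presents $\hat A_n=\mathrm{End}(n)$ by these relations on $n$ strands.

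Put $\varpi=T\beta$, so that $\varpi^2=TgTg^{-1}\beta^2$. The relations say exactly that $\varpi$ conjugates $g_i,e_i$ to $g_{i+1},e_{i+1}$ for $i\le n-2$, and that $\varpi^2$ conjugates $g_{n-1},e_{n-1}$ to $g_1,e_1$. Hence $\hat A_n=B(\tilde A_{n-1})\rtimes\mathbb Z$, and $B(\tilde A_{n-1})$ is the part of degree zero in $T$.

The facts needed from §3 are simpler here. The loop $c=\delta^{-1}\cap C\cup$ is central in $L=\mathrm{End}(0)$, taken in width two. By (1), $\hat A_2\cup=\langle T\rangle\cup L$, and $L$ is generated by $c^{\pm1}$ and the $w_k$. By (2) and induction on $k$, the loop $w_{-k}=c^{-k}\cap T_2^k\cup$ lies in the algebra generated by $c^{\pm1},w_1,\dots,w_k$. As in Lemma 3.3, $L$ commutes with $T$, hence with $\hat A_t$, and it acts commutatively for $t\le n-4$.

The proofs of Lemmas 4.1 and 4.2 now apply with $\Gamma=\langle T\rangle$, using the first half of Lemma 2.3. So $\hat A_n$ is spanned by a standard basis of its affine Hecke quotient, together with the elements
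$$u_D\,c^qw_{k_1}\cdots w_{k_r}\,x\,v_{D'}\qquad(t\le n-2).$$
Here $x$ runs through a standard basis of the affine Hecke algebra of $GL_t$. The $k_i$ are positive. They form an ordered sequence if $t=n-2$ and a partition if $t\le n-4$. In degree zero, $q$ is determined by the other data.

Map $T$ to $XX'$ in $A_n$, first adding an idle strand if $n=3$. We check the degree-zero elements layer by layer.

* Those without cups specialize to distinct elements of the extended affine Weyl group, so they are independent in the Hecke quotient.
* Those with one cup have distinct monomials of $\mathcal E$ as middle factors. They are independent modulo $J'$ by the proof of Proposition 6.2.
* The others become distinct basis elements in $\mathcal D_\emptyset$ after setting $\xi=\xi'=1$. They are independent by the torsion-freeness in Proposition 5.1.

So the degree-zero elements form a basis of $B(\tilde A_{n-1})$. ∎
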